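\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\wcost}{\mathrm{wcost}}
\newcommand{\IR}{\mathrm{IR}}
\newcommand{\tA}{\tilde A}
\newcommand{\tL}{\tilde L}
\newcommand{\tO}{\tilde O}
\newcommand{\ha}{\hat\alpha}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MyFrame}[1]{\begin{center}\fbox{\begin{minipage}{0.95\textwidth}#1\end{minipage}}\end{center}}

\title{On Clustering Without Candidate Centers:\\
A $(2+2/e+\eps)$-Approximation for Continuous $k$-Median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
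\maketitle

\begin{abstract}
We consider $k$-median and $k$-means in the \emph{continuous} setting, where the centers may be any points of an arbitrary metric space containing the input. The best known algorithms restrict the centers to input points and call an algorithm for the discrete problem, which multiplies its ratio by $2$ for $k$-median and by $4$ for $k$-means. Chakrabarty, Negahbani and Sarkar (ESA 2022) asked whether this loss is inherent. We show that it is not, by giving polynomial-time algorithms with ratio
\begin{itemize}
\item $2+2/e+\eps\approx 2.736$ for continuous $k$-median, improving on $2+4/e+\eps\approx3.472$, and
\item $(2+2/\sqrt e)^2+\eps\approx 10.33$ for continuous $k$-means, where the reduction cannot go below $15.77$ with any algorithm for the general discrete problem unless $\mathrm{P}=\mathrm{NP}$.
\end{itemize}
The algorithms open at most $k$ centers and read only the distances between input points. They build on the fact, shown by Cohen-Addad and Schwiegelshohn, that Local Search finds all but a few clusters of a stable instance. We prove a version of this fact for every instance.
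\end{abstract}

\section{Introduction}
A clustering summarizes a dataset by a few representatives, and these need not be data points. They may be averages of vectors, consensus strings, or barycenters of distributions. The space they come from is typically infinite or exponentially large.

Most approximation algorithms nevertheless expect an explicit list of candidate centers. In Euclidean space this is harmless, since short lists of nearly optimal candidates exist. In other spaces, such as $\ell_\infty$, no such list can be computed efficiently. The problem with a list is called \emph{discrete}, and the problem without one is called \emph{continuous}.

\subsection{The Cost of Discretization}
\paragraph{The Reduction} Moving each optimal center to the nearest point of its cluster multiplies the $k$-median cost by at most $2$ and the $k$-means cost by at most $4$. An $\alpha$-approximation for the discrete problem thus gives ratio $2\alpha$ or $4\alpha$. The recent $(1+2/e+\eps)$-approximation for $k$-median~\cite{OAI2} yields $2+4/e+\eps$, and the $(5+\eps)$-approximation for $k$-means~\cite{BGH} yields $20+\eps$. Better discrete algorithms cannot help much: it is NP-hard to beat $1+2/e$ for $k$-median and $1+8/e$ for $k$-means~\cite{JMS}.

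\paragraph{Hardness} Cohen-Addad, Karthik and Lee~\cite{CKL} proved that continuous $k$-median and $k$-means in $\ell_\infty$ are NP-hard to approximate within $2-\eps$ and $4-\eps$. So the price of discretization and the hardness of the discrete problem are each unavoidable on their own.

\paragraph{Direct Algorithms} Chakrabarty, Negahbani and Sarkar~\cite{CNS} asked whether one must pay their product. For uniform facility location they obtained ratio $2.32$, which is less than twice the hardness of the discrete problem. For $k$-means they obtained $32$, which the reduction has since overtaken. For $k$-median their method did not beat the reduction.

\paragraph{Main Open Questions} This leaves the question open for the two most studied objectives.
\begin{itemize}
\item Can continuous $k$-median be approximated within less than $2(1+2/e)$?
\item Can continuous $k$-means be approximated within less than $4(1+8/e)$?
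\end{itemize}

\subsection{Our Results: Beating the reduction via Local Search}
We answer both questions positively. We treat sums of $p$-th powers of distances, so $p=1$ is $k$-median and $p=2$ is $k$-means. Let $\Gamma_p=(2+2e^{-1/p})^p$.

\begin{theorem}\label{thm:main}
Fix an integer $p\ge1$ and $\eps>0$. There is a randomized polynomial-time algorithm that, given $k$ and the pairwise distances of a finite set $A$ in a metric space $X$, returns at most $k$ points of $A$. With probability at least $1/2$, their cost is at most $\Gamma_p+\eps$ times the optimal cost of $k$ centers in $X$.
\end{theorem}

Repetition boosts the success probability. For $k$-median, the theorem even beats the reduction applied to an algorithm designed for the case where the candidates are the input points. That case is hard to approximate below $1.416$ under the Unique Games Conjecture~\cite{AL}, and $2\cdot1.416>\Gamma_1$.

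Our starting point is the analysis of distribution-stable instances by Cohen-Addad and Schwiegelshohn~\cite{CS}. They split the clusters into cheap and expensive ones, and show that a local optimum captures the \emph{inner ring} of all but constantly many of them. We drop the stability assumption and read off from the local optimum a number $M$ that measures how unstable the instance is. All but $O_\eps(M)$ clusters are then already found, while some nearly optimal solution leaves about $\eps M$ centers unused.

\MyFrame{If $M$ is small, the missing clusters can be found by enumeration. If $M$ is large, the unused centers pay for the errors of a greedy algorithm, whose cost we compare directly with the continuous optimum.}

\begin{algorithm}
\caption{Continuous Clustering$(\eps)$}\label{alg:main}
\begin{algorithmic}[1]
\State Run Local Search on $A$ and compute $M$ from its output.
\State Contract each cheap and isolated inner ring to a weighted point (Section~\ref{sec:structure}).
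\State If $M\le\eps^{-2p-4}\log n$, finish by sampling and enumeration (Section~\ref{sec:stable}).
\State Otherwise, finish by the greedy algorithm (Section~\ref{sec:unstable}).
\end{algorithmic}
\end{algorithm}

\subsection{Organization of the Paper}
Section~\ref{sec:related} reviews related work and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:structure} proves the structure theorem. Sections~\ref{sec:stable} and~\ref{sec:unstable} treat small and large $M$. Section~\ref{sec:survey} traces the origin of each technique and states what remains open. Two supporting lemmas are proved in the appendix.

\section{Related Work}\label{sec:related}
\paragraph{Discrete Clustering} The greedy algorithm of Jain, Mahdian and Saberi~\cite{JMS} has ratio $2$ for the Lagrangian relaxation of $k$-median. Cohen-Addad et al.~\cite{CGLSS} turned it into a $(2+\eps)$-approximation, and Charikar et al.~\cite{CCG} extended the approach to $k$-means. Byrka et al.~\cite{BGH} obtained $(3^p+1)/2+\eps$ for all $p$ by LP rounding. Ratios below $2$ for $k$-median are very recent~\cite{Buhai,OAI1,OAI2}. All these results compare against centers taken from a given list.

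\paragraph{Local Search} Single swaps give a constant approximation for the discrete problem~\cite{Arya,GT}. Awasthi, Blum and Sheffet~\cite{ABS} introduced distribution stability and inner rings, and gave an approximation scheme for stable instances. Local Search is itself such a scheme and recovers most optimal clusters~\cite{CS}. Stable instances have since become a standard case in worst-case algorithms for the discrete problem~\cite{CGLSS,CCG,Buhai,OAI1}.

\section{Definitions and Notations}\label{sec:prelim}
\begin{defn}[Continuous $k$-Clustering]
Let $A$ be a set of $n$ clients in a metric space $(X,d)$. For a finite set $S\subseteq X$ let $\cost(S)=\sum_{j\in A}d(j,S)^p$. We denote by $\opt$ the infimum of $\cost(S)$ over all $S\subseteq X$ with $|S|\le k$.
\end{defn}

Constants in $O(\cdot)$ depend only on $p$, and $\eps$ is smaller than a suitable constant that depends only on $p$. It suffices to prove the ratio $\Gamma_p+O(\eps)$. We write $x^+=\max\{x,0\}$. We use Minkowski's inequality and the following consequence of convexity: for $x,y\ge0$ and $\sigma>0$,
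\begin{equation}\label{eq:tri}
(x+y)^p\le(1+\sigma)^{p-1}x^p+(1+1/\sigma)^{p-1}y^p .
\end{equation}

\begin{fact}\label{fact:medoid}
Let $C\subseteq A$ and $o\in X$. If $x$ is a point of $C$ closest to $o$, then $d(j,x)\le 2d(j,o)$ for all $j\in C$.
\end{fact}

This settles the case $k=1$, so we assume $2\le k<n$. For fixed $p$, single-swap Local Search finds in polynomial time a $k$-subset of $A$ whose cost is within a constant factor of the best $k$-subset of $A$~\cite{Arya,GT}. Let $L$ be its output and $\Phi=\cost(L)$. By Fact~\ref{fact:medoid}, $0<\opt\le\Phi=O(\opt)$.

\section{Local Structure}\label{sec:structure}
\begin{defn}[Inner Rings and Instability]
For $s\in L$ let $r_s=d(s,L\setminus\{s\})$. The \emph{inner ring} of $s$ is $\IR_s=\{j\in A: d(j,s)\le r_s/10\}$. Put
\[
u_s=|\IR_s|\,r_s^p,\qquad \Phi_s=\sum_{j\in\IR_s}d(j,s)^p .
\]
The \emph{instability} $M$ is the least positive integer such that fewer than $M$ centers have $u_s\le\Phi/M$. Let $\Lambda=\Phi/M$. A center $s$ is \emph{isolated} if $u_s>\Lambda$, and \emph{cheap} if $\Phi_s\le\eps^{2p}\Lambda$.
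\end{defn}

Note that $M\le k+1\le n$. The rings are disjoint, and $s$ serves $\IR_s$ in $L$, so $\sum_s\Phi_s\le\Phi$.

We \emph{contract} every center $s$ that is both isolated and cheap. That is, we choose $z_s\in\IR_s$ minimizing $b_s=\sum_{j\in \IR_s}d(j,z_s)^p$, and replace $\IR_s$ by the single point $z_s$ with weight $w_{z_s}=|\IR_s|$. All other clients keep weight $1$. Let $\tA\subseteq A$ be the resulting weighted set, $Z$ the set of points $z_s$, and $b$ the sum of the $b_s$. Let $\tL$ be $L$ with each contracted $s$ replaced by $z_s$. Finally, let $\wcost(S)=\sum_{j\in\tA}w_j\,d(j,S)^p$.

\begin{theorem}\label{thm:structure}
For an integer $N=\Theta(M/\eps^{2p})$, the following hold.
\begin{enumerate}
\item $Z\subseteq\tL\subseteq\tA$, $|\tL\setminus Z|\le N$ and $\wcost(\tL)=O(\Phi)$.
\item $w_z\,d(z,x)^p\ge\Lambda/11^p$ for all $z\in Z$ and $x\in\tA\setminus\{z\}$.
\item $\cost(S)\le b+(1+O(\eps))\wcost(S)$ for every nonempty $S\subseteq\tA$.
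\item There is $\tO\subseteq X$ with $|\tO|\le k-\lfloor\eps(M-1)/4\rfloor$, $|\tO\setminus Z|\le N$, $|Z\setminus\tO|\le N$ and
\[
b/2^p+\wcost(\tO)\le(1+O(\eps))\opt .
\]
\end{enumerate}
\end{theorem}

We first derive the main result from this theorem and the next two sections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\Gamma_p\ge2^p$. By Theorems~\ref{thm:stable} and~\ref{thm:unstable}, Algorithm~\ref{alg:main} runs in polynomial time and, with probability at least $1/2$, finds $S\subseteq\tA$ with $|S|\le k$ and $\wcost(S)\le(\Gamma_p+O(\eps))\wcost(\tO)+O(\eps)\Phi$. By items 3 and 4,
\[
\cost(S)\le(\Gamma_p+O(\eps))\bigl(b/2^p+\wcost(\tO)\bigr)+O(\eps)\Phi\le(\Gamma_p+O(\eps))\opt.\qedhere
\]
\end{proof}

The idea behind Theorem~\ref{thm:structure} is as follows. Missing an isolated ring costs about $\Lambda$, so any good solution has a center near all but $O_\eps(M)$ of them. By counting, it rarely has two. Conversely, the minimality of $M$ provides many centers that are inexpensive to close. This gives the next lemma, proved in Appendix~\ref{app:slack}.

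\begin{lemma}\label{lem:slack}
There is $O\subseteq X$ with $|O|\le k-\lfloor\eps(M-1)/4\rfloor$ and $\cost(O)\le(1+O(\eps))\opt$.
\end{lemma}

Fix such an $O$ and let $G_s=\sum_{j\in\IR_s}d(j,O)^p$. Call a contracted center $s$ \emph{matched} if exactly one center $o_s\in O$ is at distance less than $r_s/2$ from $s$, and $d(s,o_s)\le\eps r_s$.

\begin{lemma}\label{lem:matched}
At most $O(M/\eps^p)$ contracted centers are unmatched.
\end{lemma}
\begin{proof}
By Minkowski's inequality, $|\IR_s|^{1/p}d(s,O)\le G_s^{1/p}+\Phi_s^{1/p}$. So an isolated $s$ with $d(s,O)>\eps r_s$ has $G_s+\Phi_s\ge2^{1-p}\eps^p\Lambda$. As $\sum_s(G_s+\Phi_s)=O(\Phi)$, there are $O(M/\eps^p)$ such centers.

The $k$ open balls of radius $r_s/2$ around the centers $s\in L$ are disjoint. Fewer than $M$ centers are not isolated, so $O(M/\eps^p)$ of these balls contain no center of $O$. Since $|O|\le k$, at most as many contain two or more.
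\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
For a contracted $s$ we have $b_s\le\Phi_s\le\eps^{2p}\Lambda<\eps^{2p}u_s$. Minkowski's inequality gives $d(s,z_s)\le2\eps^2r_s$, and hence
\begin{equation}\label{eq:iso}
d(x,z_s)\ge r_s/11\qquad\text{for all }x\in A\setminus\IR_s .
\end{equation}
This proves item 2. Fewer than $M$ centers are not isolated and at most $M/\eps^{2p}$ are not cheap. Moving $s$ to $z_s$ stretches the distance to any client outside $\IR_s$ by a factor of at most $1+20\eps^2$. This proves item 1.

For item 3, the ring $\IR_s$ costs at most $b_s$ if $z_s\in S$. Otherwise item 2 gives $b_s\le(11\eps^2)^pw_{z_s}d(z_s,S)^p$, so by Minkowski's inequality the ring costs at most $(1+11\eps^2)^pw_{z_s}d(z_s,S)^p$.

For item 4, obtain $\tO$ from $O$ by replacing $o_s$ with $z_s$ for each matched $s$. The three size bounds follow from item 1 and Lemmas~\ref{lem:slack} and~\ref{lem:matched}. We have $d(o_s,z_s)\le2\eps r_s$, so \eqref{eq:iso} gives $d(x,z_s)\le d(x,o_s)/(1-22\eps)$ for all $x\in\tA$. Thus $d(x,\tO)\le(1+O(\eps))d(x,O)$ on $\tA$. It remains to account for the contracted rings.

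If $s$ is matched, then $z_s\in\tO$ costs nothing. All of $\IR_s$ is served by $o_s$ in $O$, so $b_s\le2^pG_s$ by Fact~\ref{fact:medoid}. If $s$ is unmatched, then by \eqref{eq:tri}
\[
w_{z_s}d(z_s,O)^p\le\bigl(G_s^{1/p}+b_s^{1/p}\bigr)^p\le(1+O(\eps))G_s+O(\eps^{1-p})\,b_s .
\]
The $b_s$ of the unmatched centers sum to at most $O(M/\eps^p)\cdot\eps^{2p}\Lambda=O(\eps^p)\Phi$. Adding everything up, $b/2^p+\wcost(\tO)\le(1+O(\eps))\cost(O)+O(\eps)\Phi$.
\end{proof}

From now on we work with $\tA$. The \emph{clusters} of $\tO$ are obtained by assigning each point of $\tA$ to a nearest center. Note that $\wcost(\tO)=O(\Phi)$.

\section{Stable Instances}\label{sec:stable}
\begin{theorem}\label{thm:stable}
In time $2^{O(M/\eps^{3p+2})}\mathrm{poly}(n)$ one can find, with probability at least $1/2$, a set $S\subseteq\tA$ with $|S|\le k$ and $\wcost(S)\le(2^p+O(\eps))\wcost(\tO)+O(\eps)\Phi$.
\end{theorem}

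We find the centers to open by sampling, and the points of $Z$ to close by a random coloring. We may assume $\wcost(\tL)>0$. Draw $m=\lceil N/\eps^{p+2}\rceil$ points independently, each equal to $j$ with probability $w_jd(j,\tL)^p/\wcost(\tL)$. Call the sample $Y$.

\begin{lemma}\label{lem:sample}
With probability at least $3/4$ there is $S^*\subseteq\tL\cup Y$ with $|S^*|\le k$, $|Z\setminus S^*|\le N$ and $\wcost(S^*)\le(2+3\eps)^p\wcost(\tO)+O(\eps)\Phi$.
\end{lemma}
\begin{proof}
We keep $Z\cap\tO$ and replace each of the at most $N$ other centers $o$. Let the cluster of $o$ have weight $W>0$ and cost $W\rho^p$. Any point within distance $(1+3\eps)\rho$ of $o$ serves this cluster at cost at most $(2+3\eps)^pW\rho^p$. If $\tL$ contains such a point, we use it.

Otherwise let $D=d(o,\tL)>(1+3\eps)\rho$. By Markov's inequality, the points of the cluster within distance $(1+\eps)\rho$ of $o$ have weight at least $\eps W/2$. Each is at distance at least $\eps D$ from $\tL$. If one of them is in $Y$, we use it. If not, we use the point of $\tL$ nearest to $o$, at cost at most $2^pWD^p$. Since $xe^{-cx}\le1/c$, the expected cost of this fallback is at most
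\[
2^pWD^p\exp\Bigl(-\frac{m\,\eps^{p+1}WD^p}{2\,\wcost(\tL)}\Bigr)\le\frac{2^{p+1}\wcost(\tL)}{m\,\eps^{p+1}}=O(\eps\Phi/N).
\]
Sum over $o$ and apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Assume that $S^*$ exists, and let $R^*=Z\setminus S^*$. We enumerate $P=S^*\setminus Z$ and $q=|R^*|$, for which there are $2^{O(N+m)}$ choices.

Given a set $S$, assign each point of $\tA\setminus Z$ to its nearest point of $S$, breaking ties by a fixed order. Call $z\in S\cap Z$ \emph{loaded in $S$} if it receives weight more than $\eps^pw_z$. By item 2 of Theorem~\ref{thm:structure}, the points it receives then cost at least $\eps^p\Lambda/11^p$. Hence $O(M/\eps^p)$ points are loaded in $S^*$.

Let $Q$ be a uniformly random subset of $Z$, and $S_0=P\cup(Z\setminus Q)$. Start from $P\cup Z$, and repeatedly delete a point of $Q$ that is loaded in the current set, until there is none. Call the result $S_1$. Then delete the $q-|Z\setminus S_1|$ points $z\in S_1\cap Q$ with smallest $w_zd(z,S_0)^p$, and call the result $S_2$. If this is impossible, discard the attempt. We have $|S_2|=|S^*|\le k$ and $S_0\subseteq S_2$.

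Call $Q$ \emph{good} if it contains $R^*$, contains no point loaded in $S^*$, and avoids a fixed nearest point of $S^*$ for each $z\in R^*$. These are $O(N)$ compatible conditions, so $Q$ is good with probability $2^{-O(N)}$. Suppose that it is. A point of $S^*$ that is loaded in a superset of $S^*$ is also loaded in $S^*$. By induction, the first stage therefore deletes only points of $R^*$, and $S_1\supseteq S^*$. The rest of $R^*$ is a valid choice in the second stage, so
\[
\sum_{z\in Z\setminus S_2}w_zd(z,S_0)^p\le\sum_{z\in R^*}w_zd(z,S_0)^p\le\sum_{z\in R^*}w_zd(z,S^*)^p .
\]
Thus the points of $Z$ cost no more in $S_2$ than in $S^*$. The other points cost no more in $S_1$ than in $S^*$. When $z$ is deleted in the second stage, we send the points assigned to it to the point of $S_0$ nearest to $z$. They have weight at most $\eps^pw_z$. By \eqref{eq:tri} with $\sigma=\eps$, their cost grows by a factor $1+O(\eps)$ and an additive $O(\eps)w_zd(z,S_0)^p$. Therefore $\wcost(S_2)\le(1+O(\eps))\wcost(S^*)$. We try $2^{O(N)}$ independent sets $Q$ for each $(P,q)$ and return the best solution.
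\end{proof}

\section{Unstable Instances}\label{sec:unstable}
\begin{theorem}\label{thm:unstable}
If $M>\eps^{-2p-4}\log n$, one can find in deterministic polynomial time a set $S\subseteq\tA$ with $|S|\le k$ and $\wcost(S)\le(\Gamma_p+O(\eps))\wcost(\tO)+O(\eps)\Phi$.
\end{theorem}

We use a greedy algorithm in which each center has a price $\lambda$, and clients raise their budgets in $O_\eps(\log n)$ phases. Working in phases lets us control the number of centers up to an additive $O_\eps(\log n)$. It also causes an error of a small fraction of $\lambda$ in each cluster of $\tO$, and we cannot afford this error $k$ times. A look-ahead rule removes it for the clusters centered in $Z$, and the unused centers pay for the other $N$.

Fix a rational $\sigma\in[e^{-1/p},e^{-1/p}+\eps]$ and let
\[
\gamma=(1+\sigma)^{p-1},\qquad\mu=(1+1/\sigma)^{p-1},\qquad\Gamma=2^p(\gamma+\mu/e).
\]
Then $\Gamma=\Gamma_p+O(\eps)$. Also $\mu\le e\gamma$, so $\gamma\ge(1-2/e)\mu$. For $k$-median, $\gamma=\mu=1$.

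Let $\delta=\eps^{2p+2}$ and $\eta=\eps\Phi/n$. The \emph{levels} are $t_h=(1+\delta)^{h-1}\eta$, and $T$ is the least index with $t_T\ge2\Phi/\eps^2$. Since $T=O(\delta^{-1}\log(n/\eps))$, the hypothesis gives $\eps M\ge100T$. A \emph{price} is a multiple $\lambda$ of $\eta$ with $2\eta\le\lambda<\Lambda/\eps^2+\eta$. There are polynomially many prices. As $M\le n$, we have $2\eta\le\Lambda/\eps^2$, so every price satisfies $\lambda+\eta\le t_T$.

A \emph{site} is a pair $(x,u)$ with $x\in\tA$ and an \emph{offset} $u\ge0$. We identify $x$ with $(x,0)$. For a set $S$ of sites let $c(j,S)=\min_{(x,u)\in S}(d(j,x)^p+u)$, with $c(j,\emptyset)=\infty$. We write $\wcost(S)$ for the cost of the underlying points. The function $c(\cdot,S)^{1/p}$ is $1$-Lipschitz, so by \eqref{eq:tri}
\begin{equation}\label{eq:lip}
\gamma\,c(j,S)\ge c(l,S)-\mu\,d(j,l)^p\qquad\text{for all }j,l\in\tA .
\end{equation}

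\begin{defn}[Runs]
A \emph{run} consists of $T$ phases. Each phase is a list of \emph{paid} sites, all with offset $0$, followed by some \emph{free} sites. Let $S_h$ be the set of sites in the first $h$ phases. The \emph{budget} of $j$ in phase $h$ is given by $\alpha_j^0=0$ and
\[
\alpha_j^h=\max\bigl\{\alpha_j^{h-1},\ \min\{t_h,c(j,S_{h-1})\}\bigr\}.
\]
In phase $h$, given a set $S$ of sites, the \emph{value} of $j$ is $v_j=\min\{\alpha_j^h,\gamma c(j,S)\}$, and its \emph{bid} for $x$ is $w_j(v_j-\gamma d(j,x)^p)^+$. In the \emph{offer} for $x$, the point $x$ itself looks one level ahead:
\[
B_h(x,S)=w_x\max\bigl\{v_x,\min\{t_{h+1},c(x,S)\}\bigr\}+\sum_{j\ne x}w_j\bigl(v_j-\gamma d(j,x)^p\bigr)^+ .
\]
Phase $h$ is \emph{valid} for the price $\lambda$ if the following hold.
\begin{enumerate}
\item[(V1)] Each paid site $x$ of the phase has $B_h(x,S)\ge\lambda-\eta$, where $S$ is the set of all sites before it.
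\item[(V2)] $B_h(x,S_h)\le\lambda+\eta$ for all $x\in\tA$.
\end{enumerate}
A run is valid if all its phases are. We write $\kappa$ for its number of paid sites.
\end{defn}

For fixed earlier phases, $B_h(x,S)$ can only decrease as $S$ grows, and it is $0$ if $x\in S$. In particular $\kappa\le n$ in a valid run. The \emph{greedy completion} of some initial phases fills each later phase $h$ by appending, as long as possible, the first $x$ with $B_h(x,S)\ge\lambda$ as a paid site. These phases satisfy (V1) and (V2) with $\eta$ to spare. The \emph{greedy run} is the greedy completion of the empty sequence.

The theorem rests on two lemmas.

\begin{lemma}\label{lem:dual}
Every run that is valid for a price $\lambda$ satisfies
\[
\wcost(S_T)+\lambda\kappa\le\lambda(|\tO|+3\delta N)+(\Gamma+O(\eps))\wcost(\tO)+O(\eps)\Phi .
\]
\end{lemma}

\begin{lemma}\label{lem:walk}
Let $K$ be an integer. Given two runs without free sites that are valid for the same price, one with $\kappa\le K$ and one with $\kappa>K$, one can find in polynomial time a valid run with $\kappa=K$ and at most three free sites per phase.
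\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
Let $K=k-3T$. We have $|\tO|\le k-\eps M/5$, $3T\le0.03\,\eps M$ and $\delta N=O(\eps^2M)$. Hence $K\ge|\tO|+3\delta N+\eps M/10$. By Lemma~\ref{lem:dual}, any valid run with $\kappa\ge K$ has
\begin{equation}\label{eq:final}
\wcost(S_T)+\lambda\eps M/10\le(\Gamma+O(\eps))\wcost(\tO)+O(\eps)\Phi=O(\Phi).
\end{equation}
At the largest price, $\lambda\eps M/10\ge\Phi/(10\eps)$, so the greedy run has $\kappa<K$.

If the greedy run at price $2\eta$ has $\kappa\le K$, we output its sites. Lemma~\ref{lem:dual} gives the required bound because $2\eta k=O(\eps)\Phi$. Otherwise there are prices $\lambda$ and $\lambda+\eta$ whose greedy runs have $\kappa>K$ and $\kappa\le K$. Both runs are valid for $\lambda$. Lemma~\ref{lem:walk} yields a valid run with $\kappa=K$ and at most $K+3T=k$ sites. We output the underlying points and apply \eqref{eq:final}.
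\end{proof}

\subsection{Comparison with the Continuous Optimum}
We prove Lemma~\ref{lem:dual}. Fix a valid run and let $\alpha_j=\alpha_j^T\ge t_1$. Let $a_j$ be the largest level strictly below $\alpha_j$, or $0$ if there is none. A paid site $x$ may need its look-ahead to be paid for. Let $\pi_x$ be the amount by which the sum of all bids for $x$ falls short of $\lambda-\eta$ when $x$ is added. Set $\pi_x=0$ if there is no shortfall or $x$ is not a paid site. Put $\ha_j=\alpha_j+\pi_j/w_j$.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item $\alpha_j^h=\min\{\alpha_j,t_h\}$. If $a_j\ge t_h$, then $c(j,S_h)\ge\alpha_j>t_h$.
\item Suppose $\pi_x>0$, and $x$ is added to the set $S$ in phase $h$. Then $\alpha_x=t_h$ and $\ha_x\le\min\{t_{h+1},c(x,S)\}$. Moreover, $w_x\ha_x$ and the bids of the other points for $x$ sum to $\lambda-\eta$.
\item $\ha_j\le(1+3\delta)a_j+2\eta$ for all $j$.
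\item $\wcost(S_T)+(\lambda-\eta)\kappa\le\sum_jw_j\ha_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
If the budget of $j$ first reaches $\alpha_j$ after phase $h$, then $c(j,S_{h-1})\ge c(j,S_h)\ge\alpha_j$. Together with $\alpha_j^h\le t_h$, this gives item 1.

If $\pi_x>0$, then (V1) gives $v_x+\pi_x/w_x\le\min\{t_{h+1},c(x,S)\}$. In particular $v_x<c(x,S)$. This forces $v_x=\alpha_x^h<c(x,S_{h-1})$, and so $\alpha_x^h=t_h$. The budget of $x$ never rises again, which gives item 2. Item 3 follows from $\ha_j\le(1+\delta)\alpha_j$ and $\alpha_j\le(1+\delta)a_j+\eta$.

For item 4, follow $w_jv_j$ through the run. It starts at $0$ and increases by at most $w_j\alpha_j$ in total. Each paid site decreases it by exactly the bid of $j$ for that site. Condition (V2) in phase $T$ gives $c(j,S_T)\le\lambda+\eta\le t_T$, so $\alpha_j\ge c(j,S_T)$, and the final value of $j$ is at least $c(j,S_T)$. Hence the bids of $j$ for paid sites sum to at most $w_j(\alpha_j-c(j,S_T))$. Each paid site $x$ collects at least $\lambda-\eta-\pi_x$ in bids.
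\end{proof}

The next lemma is the source of the constant $\Gamma_p$. The center $o$ is not available to the algorithm, so we collect bids at a client near it. Distances between clients are still bounded through $o$ itself, and therefore the two losses do not multiply.

\begin{lemma}\label{lem:star}
For all $o\in X$ and nonempty $C\subseteq\tA$,
\[
\sum_{j\in C}w_ja_j\le\lambda+\eta+\Gamma\sum_{j\in C}w_jd(j,o)^p .
\]
\end{lemma}
\begin{proof}
Let $W$ be the weight of $C$. Expectations refer to a point $j\in C$ drawn with probability $w_j/W$. Let $g_j=d(j,o)$ and let $x\in C$ minimize $g_x$. Define
\[
D_j=2^{p-1}\mu g_j^p,\qquad D=D_x,\qquad f_j=D_j-D\ge0,\qquad A_0=\frac{\lambda+\eta}{W}+\gamma\,\E\,d(j,x)^p .
\]
Let $l\in C$ maximize $a_l-f_l$, let $U$ be the maximum, and put $V=U-2D$. We claim that for every $t\le U$,
\begin{equation}\label{eq:level}
t\Pr[a_j\ge t]+\E\bigl[\mathbf 1_{a_j<t}\,(\min\{a_j,V\}-f_j)\bigr]\le A_0 .
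\end{equation}
This is clear for $t\le0$. Otherwise let $t_h$ be the smallest of the numbers $a_j$, $j\in C$, that is at least $t$. It exists because $a_l\ge U$. Consider the values at the end of phase $h$, and use item 1 of Lemma~\ref{lem:basic}. If $a_j\ge t$, then $v_j=t_h\ge t$. If $a_j<t$, then $\alpha_j^h\ge a_j$. Moreover $c(l,S_h)\ge a_l$, so \eqref{eq:lip} gives
\[
\gamma c(j,S_h)\ge a_l-D_l-D_j=V-f_j .
\]
Hence $v_j\ge\min\{a_j,V\}-f_j$. Condition (V2) at $x$ gives $\E\,v_j\le A_0$, and \eqref{eq:level} follows.

Let $A_1=A_0+\E[\mathbf 1_{a_j<U}f_j]$ and $\beta=A_1-\E\min\{a_j,V\}$. For $t\in[V,U]$, inequality \eqref{eq:level} implies $(t-V)\Pr[a_j\ge t]\le\beta$. In particular $\beta\ge0$, and
\[
\E\min\{a_j,U\}=\E\min\{a_j,V\}+\int_V^U\Pr[a_j\ge t]\,dt\le A_1-\beta+\int_0^{2D}\min\{1,\beta/y\}\,dy\le A_1+\frac{2D}{e}.
\]
The last step uses $\beta\ln(2D/\beta)\le2D/e$ when $0<\beta<2D$, and is trivial otherwise. Points with $a_j\ge U$ have $a_j-U\le f_j$. Therefore
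\[
\E\,a_j\le A_0+\E f_j+2D/e=A_0+\E D_j-(1-2/e)D .
\]
Since $d(j,x)^p\le2^{p-1}(g_j^p+g_x^p)$, we obtain
\[
\E\,a_j\le\frac{\lambda+\eta}{W}+2^{p-1}\Bigl((\gamma+\mu)\,\E\,g_j^p+\bigl(\gamma-(1-2/e)\mu\bigr)g_x^p\Bigr).
\]
The coefficient of $g_x^p$ is nonnegative and $g_x^p\le\E\,g_j^p$. So the last term is at most $\Gamma\,\E\,g_j^p$.
\end{proof}

Passing from $a_j$ to $\ha_j$ in Lemma~\ref{lem:star} costs about $3\delta\lambda$. For a contracted center we avoid this loss.

\begin{lemma}\label{lem:pure}
Let $z\in Z$, and let $C\subseteq\tA$ contain $z$ and have weight $W$. Then
\[
\sum_{j\in C}w_j\ha_j\le\lambda+\eta+(\Gamma+O(\eps))\sum_{j\in C}w_jd(j,z)^p+3\eta W .
\]
\end{lemma}
\begin{proof}
Throughout, $j$ ranges over $C\setminus\{z\}$. Let $g_j=d(j,z)$ and $D_j=2^{p-1}\mu g_j^p$. We will show that
\begin{equation}\label{eq:pure}
w_z\ha_z+\sum_jw_ja_j\le\lambda+\eta+\eta W+\sum_jw_j\bigl(\gamma g_j^p+D_j+\delta a_j\bigr).
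\end{equation}
Let us first see why this suffices. If $a_j=t_h$, then (V2) at $z$ gives $\min\{t_{h+1},c(z,S_h)\}\le(\lambda+\eta)/w_z$. As $c(j,S_h)\ge a_j$, inequality \eqref{eq:lip} yields $a_j\le\gamma(\lambda+\eta)/w_z+\mu g_j^p$. By item 2 of Theorem~\ref{thm:structure}, $1/w_z\le11^pg_j^p/\Lambda$. Since $\lambda=O(\Lambda/\eps^2)$, we get $\delta a_j=O(\eps)g_j^p$. Also $\gamma+2^{p-1}\mu\le\Gamma$, because $\gamma\ge(1-2/e)\mu$. The lemma now follows from \eqref{eq:pure} and item 3 of Lemma~\ref{lem:basic}.

Let $U=\max\{\ha_z,\max_j(a_j-D_j)\}$. If $U\le t_1=\eta$, then \eqref{eq:pure} is immediate. Otherwise we find a phase $h$ and a set $S$ with $S_{h-1}\subseteq S\subseteq S_h$ such that the values in phase $h$, given $S$, satisfy:
\begin{enumerate}
\item[(a)] $w_z\ha_z+\sum_jw_j(v_j-\gamma g_j^p)\le\lambda+\eta$;
\item[(b)] $\gamma c(j,S)\ge U-D_j$ for all $j$;
\item[(c)] $U\le t_{h+1}$, and $a_j<t_h$ implies $a_j\le U$.
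\end{enumerate}
If $a_j\ge t_h$, then $v_j=t_h\ge U/(1+\delta)$. If $a_j<t_h$, then $v_j\ge\min\{a_j,U-D_j\}$ with $U\ge a_j$. In both cases $v_j\ge a_j-D_j-\delta a_j$, so (a) gives \eqref{eq:pure}. There are three cases for the choice of $h$ and $S$.
\begin{description}
\item[Case 1: $U=\ha_z$ and $\pi_z>0$.] Take the phase $h$ in which $z$ is added as a paid site, and the set $S$ of sites before it. Item 2 of Lemma~\ref{lem:basic} gives (a), $c(z,S)\ge U$ and $t_h<U\le t_{h+1}$. Then (c) is clear, and (b) follows from \eqref{eq:lip}.
\item[Case 2: $U=\ha_z$ and $\pi_z=0$.] Take $t_h=a_z$ and $S=S_h$. Again $c(z,S)\ge U$ and $t_h<U\le t_{h+1}$, which gives (b) and (c). The look-ahead term of $B_h(z,S)$ is at least $w_zU$, so (V2) gives (a).
\item[Case 3: $U=a_l-D_l>\ha_z$ for some $l\ne z$.] Take the least $h$ with $t_h\ge U$, and $S=S_h$. Then (c) holds and $a_l\ge t_h$. So $c(l,S)\ge a_l$, and \eqref{eq:lip} gives (b) as well as $\gamma c(z,S)\ge U>0$. Thus $z$ is not a paid site of the first $h$ phases. Since $\alpha_z<t_h$, item 2 of Lemma~\ref{lem:basic} shows that $\pi_z=0$. Hence $v_z=\alpha_z=\ha_z$, and (V2) gives (a).\qedhere
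\end{description}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Apply Lemma~\ref{lem:pure} to the clusters of $\tO$ centered in $Z$. To the at most $N$ others, apply Lemma~\ref{lem:star} and item 3 of Lemma~\ref{lem:basic}. This gives
\[
\sum_jw_j\ha_j\le(\lambda+\eta)(|\tO|+3\delta N)+(\Gamma+O(\eps))\wcost(\tO)+3\eta n .
\]
Combine this with item 4 of Lemma~\ref{lem:basic}. As $\kappa$, $|\tO|$ and $3\delta N$ are at most $n$, the terms containing $\eta$ sum to $O(\eta n)=O(\eps)\Phi$.
\end{proof}

\subsection{Reaching the Right Number of Centers}
We make the two runs of Lemma~\ref{lem:walk} agree one phase at a time. The next lemma is proved in Appendix~\ref{app:morph}.

\begin{lemma}\label{lem:morph}
Fix the first $h-1$ phases, and two valid choices for phase $h$ without free sites. One can connect them in polynomial time by a sequence of valid choices, each with at most three free sites and all offsets $0$, in which every step either
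\begin{enumerate}
\item[(i)] changes one site from paid to free or from free to paid, or
\item[(ii)] adds or deletes one free site.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
Say that two runs \emph{straddle} if one has $\kappa\le K$ and the other has $\kappa>K$. Before round $h$ we hold two valid straddling runs $H,H'$. They agree on the first $h-1$ phases, each of which has at most three free sites, and they have no later free sites.

In round $h$, connect their $h$-th phases by Lemma~\ref{lem:morph}, and take the greedy completion of every member of the sequence. Put $H$ before these runs and $H'$ after them. Some two consecutive runs straddle. If they are the first two or the last two, they agree on $h$ phases, and we go to the next round.

If they differ by a step of type (i), they have the same set $S_h$, and hence the same later phases. Their values of $\kappa$ differ by one, so one of them has $\kappa=K$ and we are done.

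Suppose they differ by a free site $x$, and give this site an offset $u\ge0$. Phase $h$ is valid for every $u$: condition (V1) does not involve the site, and (V2) holds even without it. For $u\ge t_{T+1}$ the site affects no budget or offer. So, among the polynomially many multiples of $\xi=\eta/(\gamma n)$ up to $t_{T+1}+\xi$, we find offsets $u$ and $u+\xi$ whose greedy completions straddle. In the second run, change the offset to $u$ and keep all lists. Every $c(j,S)$ and every budget changes by at most $\xi$, so every offer changes by at most $\gamma n\xi=\eta$. The later phases had $\eta$ to spare, so the run stays valid. The two runs now agree on $h$ phases, and we go to the next round.

Runs that agree on all $T$ phases do not straddle, so the process ends with $\kappa=K$.
\end{proof}

\section{A Brief Survey of the Techniques}\label{sec:survey}
\paragraph{Structure} Inner rings and the distinction between cheap and expensive clusters come from~\cite{ABS}, and their use to compare a local optimum with a global one comes from~\cite{CS}. Arguments in the spirit of Lemma~\ref{lem:slack} appear in~\cite{CKM,BCF}. Theorem~\ref{thm:structure} ties the two to a single computable scale $M$, for centers outside the input.

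\paragraph{Surplus Centers} Li and Svensson~\cite{LS} showed how to remove a constant number of surplus centers. Splitting the work between a greedy algorithm with $O(\log n)$ surplus centers and an algorithm for stable instances is due to Cohen-Addad et al.~\cite{CGLSS}. So are the phases, the free sites with offsets, and the walk between two runs, which Lemmas~\ref{lem:walk} and~\ref{lem:morph} adapt. Our look-ahead is a simpler form of their device of raising the bids of nearby clients, made possible by the contraction. Section~\ref{sec:stable} combines distance sampling, used similarly in~\cite{CGLSS}, with color coding~\cite{AYZ}.

\paragraph{Bids} The greedy algorithm for $p=1$ is that of~\cite{JMS}, and scaling distances by $\gamma$ in the bids for $p>1$ follows~\cite{CCG}. Lemma~\ref{lem:star}, which compares these bids with an unavailable center, is the new inequality behind $\Gamma_p$.

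\paragraph{Open Problem} We do not determine the approximation thresholds. They now lie between $2$ and $2.736$ for continuous $k$-median, and between $4$ and $10.33$ for continuous $k$-means.

\appendix
\section{Unused Centers}\label{app:slack}
\begin{proof}[Proof of Lemma~\ref{lem:slack}]
Let $O^*\subseteq X$ have exactly $k$ points and cost at most $(1+\eps)\opt$. If $M=1$, take $O=O^*$. Otherwise, by the minimality of $M$, there are $M-1$ centers $s\in L$ with $u_s\le\Phi/(M-1)$. Fix for each a nearest other center of $L$, its \emph{neighbor}. Mark each center of $L$ independently with probability $1/2$. Each of the $M-1$ centers is marked and has an unmarked neighbor with probability $1/4$. So there is a set $R$ of at least $(M-1)/4$ of them whose neighbors all lie outside $R$.

Let $S=L\setminus R$. A client $j$ served by $s\in R$ is within distance $d(j,s)+r_s$ of $S$. This is at most $11\,d(j,s)$ if $j\notin\IR_s$, and at most $1.1\,r_s$ if $j\in\IR_s$. As $\sum_{s\in R}u_s\le\Phi$, we get $\cost(S)=O(\Phi)$.

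Group the centers of $O^*$ by their nearest point of $S$. In each group keep a center closest to that point, and call the others \emph{spare}. There are at least $|R|$ spare centers. A client $j$ of a spare center $o$ is within distance
\[
d(j,o)+2d(o,S)\le3d(j,o)+2d(j,S)
\]
of the center kept in the group of $o$. Hence the costs of reassigning the clients of the spare centers sum to $O(\Phi)$. Delete the $\lfloor\eps(M-1)/4\rfloor$ spare centers whose clients are least costly to reassign. The cost increases by $O(\eps)\Phi=O(\eps)\opt$.
\end{proof}

\section{Connecting Two Phases}\label{app:morph}
\begin{proof}[Proof of Lemma~\ref{lem:morph}]
Let $(q_1,\dots,q_m)$ be the target list. Suppose the current choice is valid, has no free sites, and begins with $q_1,\dots,q_{i-1}$. Call its remaining sites \emph{old}. We insert $q_i$ as follows, allowing a free site to duplicate another site.

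First add $q_i$ as a free site. Then treat each old site $x$ in turn.
\begin{enumerate}
\item Make $x$ free.
\item While some $y$ has offer at least $\lambda$ with respect to all current sites except the free site $x$, add $y$ as a free site and then make it the last paid site.
\item Delete the free site $x$.
\end{enumerate}
When no old site is left, make $q_i$ paid and place it right after $q_{i-1}$.

Each loop in step 2 adds at most $n$ sites, and the only free sites at any time are $q_i$, $x$ and $y$. Condition (V2) is preserved: the set of sites shrinks only in step 3, where all offers are below $\lambda$. We check (V1). Removing a site from the paid list only increases the offers for later ones. The site $q_i$ satisfies (V1) in its final position because the target list is valid. Each new site $y$ had offer at least $\lambda$ with respect to a set containing $q_i$ and every other site that ever precedes $y$ during this insertion.

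After $m\le n$ insertions, the list consists of the target followed by some extra sites. Make each extra site free and delete it, one at a time. Condition (V2) holds throughout because all target sites are present. The total number of steps is $O(n^3)$.
\end{proof}

\end{document}
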